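\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathcal H}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\htt}{\mathfrak h}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A fibre product approach to Hecke endomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sH$ be the generic Hecke algebra of a finite group of Lie type, defined over $\mathbb Z[t,t^{-1}]$, and let $T$ be the direct sum of its $q$-permutation modules. Du, Parshall and Scott conjectured that $T$ can be enlarged to a module whose endomorphism algebra has a stratifying system, indexed by the Kazhdan--Lusztig left cells and with the two-sided cells as strata. They proved this in 2022 by constructing a sequence of exact categories.

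We give a short elementary proof. The new summands are the duals of iterated fibre products of the quotient maps that define the left-cell modules. The construction uses no exact categories, $\Ext$ groups or height functions. It also gives the result for the opposite of the two-sided cell order, as proposed in the first form of the conjecture in 1998.
\end{abstract}

\maketitle

\section*{Introduction}

The $q$-Schur algebra of Dipper and James \cite{DJ89} is the endomorphism algebra of a sum of $q$-permutation modules for the Hecke algebra of a symmetric group. It is quasi-hereditary, and its standard modules reflect the Specht filtrations of those permutation modules. For any finite group of Lie type, with Weyl group $(W,S)$ and generic Hecke algebra $\sH$, one can still form $T=\bigoplus_{J\subseteq S}x_J\sH$ and $A=\End_\sH(T)$. The duals $S_\omega$ of the left-cell modules $S(\omega)$ take the place of the Specht modules, but $A$ need not be quasi-hereditary.

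Building on the theory of stratified algebras in \cite{CPS96}, Du, Parshall and Scott proposed to add to $T$ a module $X$, filtered by the $S_\omega$, so that $A^+=\End_\sH(T\oplus X)$ has one stratum for each two-sided cell. The conjecture appeared as \cite[Conj.~2.5.2]{DPS98}, where it was checked in rank two. It was restated, with more freedom in the order on cells, as \cite[Conj.~1.2]{DPS15}. That paper settled a local, equal parameter case using rational Cherednik algebras. In \cite{DPS17}, exact categories gave a stratified endomorphism algebra over $\mathbb Z[t,t^{-1}]$, but for a module not known to have $T$ as a summand. The full conjecture is the main theorem of the monograph \cite[Th.~3.3.1 and Conj.~3.2.1]{DPS22}. We know of no other proof.

In \cite{DPS22}, each summand of $T\oplus X$ is made to satisfy an $\Ext^1$-vanishing condition against all the $S_\omega$. The main labour is to find a class of extensions for which this is possible and in which the prescribed summands $x_J\sH$ satisfy the condition. This takes three nested exact categories, a duality theory for them, and a construction of relatively injective objects \cite[Ch.~2]{DPS22}. We replace all of this by one definition, one lemma and one proposition, which make up Section~\ref{sec:fibre}. The result is Theorem~\ref{main}.

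\subsection*{Outline of the proof of Theorem \ref{main}}
We work with left modules and dualize at the end. By definition, a left-cell module is a quotient of a left ideal of $\sH$, through a map
\[
p_\nu:\sH_{\le\nu}\longrightarrow S(\nu).
\]
We ask of a module $N$ only that its homomorphisms to the $S(\nu)$ lift through these finitely many maps. The modules $\sH x_J$ already have this property (Lemma~\ref{perm}). Starting from $S(\omega)$, we force the property by taking fibre products with copies of $p_\nu$, for one $\nu$ at a time (Proposition~\ref{construction}). The kernel of $p_\nu$ involves only lower two-sided cells, so a single pass down the list of cells is enough.

The new modules are assembled from the maps $p_\nu$ themselves. Hence lifting through the $p_\nu$ implies lifting through every step of their cell filtrations, and no further conditions arise. The axioms of a stratifying system can then be read off (Proposition~\ref{criterion}).

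\subsection*{Further results and earlier ideas}
The module $X$ of \cite{DPS22} depends on a height function, and so does the order used there. Our $X$ works for all these orders at once, and also for the order $\le_{LR}^{\op}$ of the 1998 conjecture. Corollary~\ref{height} recovers the height filtrations, and Remarks~\ref{final} compare the two constructions.

Several ingredients are due to Du, Parshall and Scott, and are proved again here. Proposition~\ref{criterion} is a form of their stratification criterion \cite[Th.~1.2.10]{DPS98}, \cite[Th.~1.3.5]{DPS22}. The facts on $q$-permutation modules in Lemma~\ref{perm} come from \cite[\S2]{DPS98} and \cite[Lem.~4.3, Rem.~4.4]{DPS15}. Projectivity relative to chosen surjections is a classical notion \cite{EM65}, and forcing it by fibre products is a finite, dual version of Quillen's small object argument \cite{Q67}. Treating the labels in an order that protects the earlier steps is familiar from the universal extensions of Ringel \cite{R91} and Dlab--Ringel \cite{DR92}, as well as from \cite{DPS15,DPS17,DPS22}. The new point is to use the maps $p_\nu$ both as the test for lifting and as the material of the construction.

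\section{Preliminaries}

This section lists the standard facts on Hecke algebras that we quote, and reduces the construction of a stratifying system to a lifting problem. Throughout, $\sZ=\mathbb Z[t,t^{-1}]$. Modules are finitely generated, and are left modules unless stated otherwise. For a preorder $\le$, we write $a<b$ when $a\le b$ and $b\not\le a$.

\subsection{Hecke algebras}
Let $(W,S)$ be the Weyl group of a finite group of Lie type, with its positive weight function $L$, and put $t_w=t^{L(w)}$. Unequal parameters are allowed. The generic Hecke algebra $\sH$ has a $\sZ$-basis $\{T_w\}_{w\in W}$ with
\begin{equation}\label{relations}
T_sT_w=\begin{cases}T_{sw},& sw>w,\\ t_s^2T_{sw}+(t_s^2-1)T_w,& sw<w,\end{cases}\qquad(s\in S).
\end{equation}
For $J\subseteq S$, let $w_{0,J}$ be the longest element of $W_J=\langle J\rangle$, and put $x_J=\sum_{w\in W_J}T_w$.

Let $\{c_w\}_{w\in W}$ be the Kazhdan--Lusztig basis of \cite[Ch.~5]{Lus03}, so that $c_s=t_s^{-1}(T_s+1)$. Call a $\sZ$-submodule of $\sH$ \emph{based} if it is spanned by some of the $c_w$. The relation $y\le_Lw$ (resp., $y\le_{LR}w$) means that $c_y$ lies in the smallest based left (resp., two-sided) ideal containing $c_w$; see \cite[Ch.~8]{Lus03}. The equivalence classes of these preorders are the left cells and the two-sided cells. Both preorders pass to the set $\Omega$ of left cells.

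For $\nu\in\Omega$, let $\sH_{\le\nu}$ and $\sH_{<\nu}$ be the left ideals spanned by the $c_w$ with $w$ in a left cell $\mu\le_L\nu$ and $\mu<_L\nu$, respectively. The \emph{left-cell module} $S(\nu)$ and the map $p_\nu$ are defined by the exact sequence
\[
0\longrightarrow\sH_{<\nu}\longrightarrow\sH_{\le\nu}\overset{p_\nu}{\longrightarrow}S(\nu)\longrightarrow0.
\]
Thus $S(\nu)$ has the $\sZ$-basis $\{p_\nu(c_w)\}_{w\in\nu}$. For a module $M$, let $M^*$ be the right module $\Hom_\sZ(M,\sZ)$, and put $S_\nu=S(\nu)^*$.

We use the following facts.
\begin{itemize}
\item[(H1)] Let $s\in S$. If $sw<w$, then $T_sc_w=t_s^2c_w$. For every $w$, the element $(T_s+1)c_w$ is a linear combination of the $c_y$ with $sy<y$. The same statements hold for multiplication on the right \cite[6.6, 6.7]{Lus03}.
\item[(H2)] $x_J=t_{w_{0,J}}c_{w_{0,J}}$ \cite[12.2]{Lus03}.
\item[(H3)] Let $\tau(h)$ be the coefficient of $T_1$ in $h$. Then $\tau(T_xT_y)=t_x^2\delta_{xy,1}$, and so $\tau(hh')=\tau(h'h)$ \cite[8.1.1]{GP00}.
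\item[(H4)] $\mathbb Q(t)\otimes_\sZ\sH$ is semisimple. (The discriminant of its regular trace form is nonzero, since at $t=1$ it becomes that of $\mathbb QW$.)
\item[(H5)] For $\mu,\nu\in\Omega$, if $\mu<_L\nu$, then $\mu<_{LR}\nu$.
\end{itemize}
Only (H5) is deep, and it is equally an input to the proof in \cite[\S1.2]{DPS22}. It follows from two properties of Lusztig's $a$-function: $a$ is constant on two-sided cells (by P4), and $y\le_Lw$ with $a(y)=a(w)$ implies that $y,w$ lie in one left cell (P9). For these, see \cite[Chs.~14--16]{Lus03}, and \cite[2.4.1]{GJ11} for type ${}^2F_4$. Everything below holds for any finite Coxeter system with positive weights satisfying (H5).

\subsection{Cell filtrations}
A \emph{cell filtration} of an $\sH$-module $M$ is a chain of submodules
\begin{equation}\label{filtration}
0=F_0\subset F_1\subset\cdots\subset F_r=M,\qquad F_i/F_{i-1}\cong S(\mu_i),\quad\mu_i\in\Omega.
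\end{equation}
The $\mu_i$ are its \emph{labels}, and $\mu_r$ is its \emph{top label}. Such a module is $\sZ$-free.

\begin{lem}\label{hom}
If $M$ has a cell filtration and $\Hom_\sH(M,S(\nu))\ne0$, then $\nu\le_{LR}\mu$ for some label $\mu$.
\end{lem}

\begin{proof}
Restrict a nonzero map to the first $F_i$ that it does not kill. This gives a nonzero map $S(\mu)\to S(\nu)$, where $\mu=\mu_i$. Let $I$ be the smallest based two-sided ideal containing $\sH_{\le\mu}$. By (H4), the ideal $\mathbb Q(t)\otimes I$ has an identity element $e$. Choose $0\ne a\in\sZ$ with $ae\in I$. Then $ae$ acts as the scalar $a$ on $S(\mu)$, and hence on its image in $S(\nu)$. So $I\cdot S(\nu)\ne0$, and therefore $I\cap\sH_{\le\nu}\not\subseteq\sH_{<\nu}$. These ideals are all based, so $c_w\in I$ for some $w\in\nu$. That is, $\nu\le_{LR}\mu$.
\end{proof}

\subsection{Stratifying systems}
We follow \cite[\S1.3]{DPS22}. Let $R$ be a commutative Noetherian ring, $B$ an $R$-algebra which is finite and projective over $R$, and $(\Lambda,\le)$ a finite preordered set. A \emph{stratifying system} for $B$-mod is a family of surjections $P(\lambda)\to\Delta(\lambda)$ of $B$-modules, $\lambda\in\Lambda$, with $P(\lambda)$ projective over $B$ and $\Delta(\lambda)$ projective over $R$, such that:
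\begin{itemize}
\item[(SS1)] $\Hom_B(P(\lambda),\Delta(\mu))=0$ unless $\lambda\le\mu$;
\item[(SS2)] each irreducible $B$-module is a quotient of some $\Delta(\lambda)$;
\item[(SS3)] the kernel of $P(\lambda)\to\Delta(\lambda)$ has a finite filtration with sections $\Delta(\mu)$, $\mu>\lambda$.
\end{itemize}
Given right $\sH$-modules $T^+_\omega$, $\omega\in\Omega$, we write
\begin{equation}\label{data}
\begin{aligned}
T^+&=\textstyle\bigoplus_{\omega\in\Omega}T^+_\omega,&\qquad A^+&=\End_\sH(T^+),\\
\Delta(\omega)&=\Hom_\sH(S_\omega,T^+),& P(\omega)&=\Hom_\sH(T^+_\omega,T^+).
\end{aligned}
\end{equation}
A subscript $R$ denotes the base change $R\otimes_\sZ-$.

\begin{prop}\label{criterion}
Let $\le$ be a preorder on $\Omega$ such that $\mu\le_{LR}\omega$ implies $\omega\le\mu$. Let $N=\bigoplus_{\omega\in\Omega}M_\omega$, where each $M_\omega$ has a cell filtration \eqref{filtration} such that
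\begin{itemize}
\item[(1)] the top label is $\omega$, and the other labels are $>\omega$;
\item[(2)] for each $i$, every homomorphism $N\to F_i/F_{i-1}$ lifts to $F_i$.
\end{itemize}
Put $T^+_\omega=M_\omega^*$. Then, for every commutative Noetherian $\sZ$-algebra $R$, the modules $\Delta(\omega)_R$ and $P(\omega)_R$ form a stratifying system for $A^+_R$-mod relative to $(\Omega,\le)$.
\end{prop}

\begin{proof}
For a $\sZ$-free module $M$, transposition identifies $\Hom_\sH(M^*,T^+)$ with $D(M):=\Hom_\sH(N,M)$. It identifies $A^+$ with $\End_\sH(N)^{\op}$, acting by precomposition. Thus $\Delta(\omega)=D(S(\omega))$ and $P(\omega)=D(M_\omega)=A^+e_\omega$, where $e_\omega$ is the projection of $N$ onto $M_\omega$. In particular, $P(\omega)_R$ is projective over $A_R^+$.

The module $D(M)$ is the kernel of the map
\[
\Hom_\sZ(N,M)\longrightarrow\bigoplus_{s\in S}\Hom_\sZ(N,M),\qquad f\longmapsto(T_sf-fT_s)_{s\in S},
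\]
between free $\sZ$-modules of finite rank. Since $\sZ$ is Noetherian of global dimension $2$, such a kernel is finite and projective. This applies to $A^+$ and to each $\Delta(\omega)$.

By (2) and the left exactness of $D$, the submodules $D(F_i)$ filter $P(\omega)$ with sections $\Delta(\mu_i)$. This filtration splits over $\sZ$, so it survives base change, and (1) gives (SS3).

An irreducible $A^+_R$-module is a quotient of $A^+_R=\bigoplus_\omega P(\omega)_R$, which is filtered by the $\Delta(\mu)_R$. Taking the first term of this filtration with nonzero image gives (SS2).

Finally,
\[
\Hom_{A^+_R}(P(\omega)_R,\Delta(\nu)_R)\cong e_\omega\Delta(\nu)_R\cong R\otimes_\sZ\Hom_\sH(M_\omega,S(\nu)).
\]
If this is nonzero, Lemma~\ref{hom} gives a label $\mu$ of $M_\omega$ with $\nu\le_{LR}\mu$. Then $\omega\le\mu\le\nu$, which proves (SS1).
\end{proof}

\section{Some fibre products}\label{sec:fibre}

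We now construct modules to which Proposition~\ref{criterion} applies.

\subsection{A lifting property}

\begin{defn}\label{cellproj}
An $\sH$-module $N$ is \emph{cell-projective} if, for every $\nu\in\Omega$, every homomorphism $N\to S(\nu)$ lifts through $p_\nu:\sH_{\le\nu}\to S(\nu)$. A surjection $M\to M''$ is \emph{admissible} if every homomorphism from a cell-projective module to $M''$ lifts to $M$. A cell filtration \eqref{filtration} is \emph{admissible} if each $F_i\to F_i/F_{i-1}$ is admissible.
\end{defn}

Each $p_\nu$ is admissible by definition, and a finite direct sum of cell-projective modules is cell-projective.

\begin{lem}\label{admissible}
{\rm(a)} A based left ideal $I$ has an admissible cell filtration whose labels are the left cells $\nu$ with $\sH_{\le\nu}\subseteq I$. For $I=\sH_{\le\omega}$, the top label is $\omega$.

{\rm(b)} Let $\pi:M\to M''$ be an admissible surjection. An admissible cell filtration of $\ker\pi$, followed by the preimage of an admissible cell filtration of $M''$, is an admissible cell filtration of $M$.
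\end{lem}

\begin{proof}
(a) Suppose $I\neq0$, and choose $\nu$ maximal for $\le_L$ among the left cells in question. Omitting the $c_w$, $w\in\nu$, from the basis of $I$ leaves a based left ideal $I'$ with $I/I'\cong S(\nu)$. The map $I\to S(\nu)$ restricts to $p_\nu$ on $\sH_{\le\nu}$, so it is admissible. Apply induction to $I'$.

(b) Let $(F''_i)$ be the filtration of $M''$. A map from a cell-projective module to $F''_i/F''_{i-1}$ lifts to $F''_i$, and then through $\pi$. The last lift takes values in $\pi^{-1}(F''_i)$.
\end{proof}

In particular, (b) gives admissible cell filtrations on finite direct sums of modules that have them.

\subsection{The construction}

\begin{prop}\label{construction}
For each $\omega\in\Omega$, there is a cell-projective module with an admissible cell filtration whose top label is $\omega$ and whose other labels are $<_{LR}\omega$.
\end{prop}

\begin{proof}
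Number the left cells $\nu_1,\dots,\nu_m$ so that $\nu_j<_{LR}\nu_i$ implies $j>i$. Put $E_0=S(\omega)$. Given $E_{i-1}$, choose generators $f_1,\dots,f_n$ of the finite $\sZ$-module $\Hom_\sH(E_{i-1},S(\nu_i))$, taking $n=0$ if this module is zero. Define
\begin{equation}\label{fibre}
E_i=\bigl\{(v,h_1,\dots,h_n)\in E_{i-1}\oplus(\sH_{\le\nu_i})^{\oplus n}\ \big|\ f_k(v)=p_{\nu_i}(h_k)\text{ for all }k\bigr\}.
\end{equation}
Since $p_{\nu_i}$ is surjective, the first projection gives an exact sequence
\[
0\longrightarrow(\sH_{<\nu_i})^{\oplus n}\longrightarrow E_i\overset{\pi}{\longrightarrow}E_{i-1}\longrightarrow0.
\]
By Lemma~\ref{admissible} and (H5),
\begin{equation}\label{kernel}
\ker\pi\text{ has an admissible cell filtration with all labels }<_{LR}\nu_i.
\end{equation}
We prove the following by induction on $i$.
\begin{itemize}
\item[(A$_i$)] $E_i$ has an admissible cell filtration with top label $\omega$ and other labels $<_{LR}\omega$.
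\item[(B$_i$)] For $1\le j\le i$, every homomorphism $E_i\to S(\nu_j)$ lifts through $p_{\nu_j}$.
\end{itemize}
Both are trivial for $i=0$. For $i=m$ they say that $E_m$ is the required module.

\smallskip
\emph{Proof of} (A$_i$). If $n=0$, then $E_i=E_{i-1}$. Otherwise $\nu_i\le_{LR}\omega$, by (A$_{i-1}$) and Lemma~\ref{hom}, so the labels in \eqref{kernel} are $<_{LR}\omega$. By Lemma~\ref{admissible}(b), it remains to check that $\pi$ is admissible. Let $N$ be cell-projective, and let $g:N\to E_{i-1}$ be a homomorphism. Each $f_kg$ lifts to a map $g_k:N\to\sH_{\le\nu_i}$. Then $(g,g_1,\dots,g_n)$ maps $N$ into $E_i$ and lifts $g$.

\smallskip
\emph{Proof of} (B$_i$). Let $f:E_i\to S(\nu_j)$ with $j\le i$. If $f$ were nonzero on $\ker\pi$, then \eqref{kernel} and Lemma~\ref{hom} would give $\nu_j<_{LR}\nu_i$, and so $j>i$. Hence $f=\bar f\pi$ for some $\bar f:E_{i-1}\to S(\nu_j)$. If $j<i$, then $\bar f$ lifts by (B$_{i-1}$), and so does $f$. If $j=i$, write $\bar f=\sum_ka_kf_k$ with $a_k\in\sZ$. By \eqref{fibre}, the map $(v,h_1,\dots,h_n)\mapsto\sum_ka_kh_k$ lifts $f$.
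\end{proof}

\section{The conjecture and its proof}

The conjecture prescribes the summands $x_J\sH$ of $T^+$. We first check that their duals already have the properties obtained in Proposition~\ref{construction}.

\subsection{$q$-permutation modules}

\begin{lem}\label{perm}
Let $J\subseteq S$, and let $\omega$ be the left cell containing $w_{0,J}$.
\begin{itemize}
\item[(a)] $\sH x_J=\sH_{\le\omega}$, and $\omega$ determines $J$.
\item[(b)] $\sH x_J$ is cell-projective.
\item[(c)] $(\sH x_J)^*\cong x_J\sH$.
\end{itemize}
\end{lem}

\begin{proof}
We describe the solutions of $T_sv=t_s^2v$ in each of the two bases. By \eqref{relations}, an element $\sum a_wT_w$ is a solution if and only if $a_w=a_{sw}$ for all $w$. Hence
\begin{equation}\label{standard}
x_J\sH=\{h\in\sH\mid T_sh=t_s^2h\text{ for all }s\in J\},
\end{equation}
and the sums of the $T_w$ over the cosets $W_Jd$ form a basis of this module. Next, let $v$ lie in $\sH$ or in some $S(\nu)$, and expand it in the Kazhdan--Lusztig basis. Then
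\begin{equation}\label{canonical}
T_sv=t_s^2v\iff v\text{ involves only elements $c_w$ with }sw<w.
\end{equation}
The implication $\Leftarrow$ is the first part of (H1). For $\Rightarrow$, apply the second part to $(T_s+1)v=(t_s^2+1)v$ and cancel the nonzero scalar. For $\sH$, both descriptions also hold with left and right interchanged.

(a) By these right-hand versions, $\sH x_J$ is spanned by the $c_w$ with $ws<w$ for all $s\in J$. So it is a based left ideal. By (H2) it is generated by $c_{w_{0,J}}$, and hence it equals $\sH_{\le\omega}$. If also $w_{0,J'}\in\omega$, then $w_{0,J'}s<w_{0,J'}$ for all $s\in J$. Thus $J\subseteq J'$, and $J=J'$ by symmetry.

(b) Let $f:\sH x_J\to S(\nu)$ be a homomorphism. Write $f(x_J)=p_\nu(u)$ with $u=\sum_{w\in\nu}a_wc_w$. For $s\in J$, we have $T_sf(x_J)=t_s^2f(x_J)$. Applying \eqref{canonical} first in $S(\nu)$ and then in $\sH$ gives $T_su=t_s^2u$. By \eqref{standard}, $u=x_Jh$ for some $h\in\sH$. Right multiplication by $h$ maps $\sH x_J$ to $\sH u\subseteq\sH_{\le\nu}$ and lifts $f$.

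(c) Pair $x_J\sH$ with $\sH x_J$ by
\[
\langle x_Ja,\,bx_J\rangle=\tau(x_Jab)=\tau(abx_J),\qquad a,b\in\sH.
\]
The two expressions show that the pairing is well defined, and clearly $\langle uh,v\rangle=\langle u,hv\rangle$. As $d$ runs over the shortest representatives of the cosets $dW_J$, the elements $x_JT_{d^{-1}}$ and $T_dx_J$ form bases of the two modules. By (H3),
\[
\langle x_JT_{d^{-1}},\,T_{d'}x_J\rangle=\sum_{w\in d'W_J}\tau(T_{d^{-1}}T_w)=t_d^2\,\delta_{d,d'}.
\]
Since $t_d^2$ is a unit, the pairing is perfect.
\end{proof}

\subsection{The conjecture}
The statement to be proved is \cite[Conj.~1.2]{DPS15}, or \cite[Conj.~3.2.1]{DPS22}. Recall that $T=\bigoplus_{J\subseteq S}x_J\sH$.

\begin{conj}[Du--Parshall--Scott]\label{conjecture}
One can choose a preorder $\le$ on $\Omega$, whose equivalence classes are the two-sided cells, and a right $\sH$-module $X$, finitely filtered by modules $S_\omega$, with the following property. Put $T^+=T\oplus X$ and $A^+=\End_\sH(T^+)$. For every commutative Noetherian $\sZ$-algebra $R$, the modules $\Hom_\sH(S_\omega,T^+)_R$ are the modules $\Delta$ of a stratifying system for $A^+_R$-mod relative to $(\Omega,\le)$.
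\end{conj}

The theorem in \cite{DPS22} is more specific. It has one summand $T^+_\omega$ for each left cell, with projective modules as in \eqref{data}, and it uses the following preorders. A \emph{height function} is a map $\htt:\Omega\to\mathbb Z$ which is constant on two-sided cells and satisfies $\htt(\omega)<\htt(\mu)$ whenever $\mu<_{LR}\omega$. Given $\htt$, put
\[
\omega\preceq\mu\iff\htt(\omega)<\htt(\mu),\text{ or $\omega$ and $\mu$ lie in the same two-sided cell}.
\]
If $\le$ denotes either $\preceq$ or $\le_{LR}^{\op}$, then its equivalence classes are the two-sided cells, and
\begin{equation}\label{orders}
\mu\le_{LR}\omega\implies\omega\le\mu,\qquad\qquad\mu<_{LR}\omega\implies\omega<\mu.
\end{equation}

\subsection{Proof of the conjecture}

\begin{thm}\label{main}
There are right $\sH$-modules $T^+_\omega$, $\omega\in\Omega$, with the following properties.
\begin{itemize}
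\item[(a)] $T^+_\omega=x_J\sH$ whenever $w_{0,J}\in\omega$.
\item[(b)] $T^+_\omega$ has a finite filtration with bottom section $S_\omega$ and other sections $S_\mu$, $\mu<_{LR}\omega$.
\item[(c)] In the notation \eqref{data}, for every commutative Noetherian $\sZ$-algebra $R$, the family $\{\Delta(\omega)_R,P(\omega)_R\}_{\omega\in\Omega}$ is a stratifying system for $A^+_R$-mod. This holds relative to $(\Omega,\le_{LR}^{\op})$, and relative to $(\Omega,\preceq)$ for every height function.
\end{itemize}
In particular, Conjecture~\ref{conjecture} is true.
\end{thm}

\begin{proof}
If $\omega$ contains some $w_{0,J}$, put $M_\omega=\sH x_J=\sH_{\le\omega}$. Otherwise, let $M_\omega$ be the module of Proposition~\ref{construction}. In both cases, $M_\omega$ is cell-projective and has an admissible cell filtration with top label $\omega$ and other labels $<_{LR}\omega$. In the first case, this follows from Lemma~\ref{perm}(a),(b), Lemma~\ref{admissible}(a) and (H5).

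Put $T^+_\omega=M_\omega^*$. Lemma~\ref{perm}(c) gives (a). Cell filtrations split over $\sZ$, so dualizing them gives (b). The module $N=\bigoplus_\omega M_\omega$ is cell-projective and the filtrations are admissible, so condition (2) of Proposition~\ref{criterion} holds. Its other hypotheses follow from \eqref{orders}. This proves (c).

By Lemma~\ref{perm}(a), distinct subsets $J$ give distinct left cells. Hence $T^+=T\oplus X$, where $X$ is the sum of the $T^+_\omega$ over the left cells containing no $w_{0,J}$. The conjecture now follows from (b) and (c).
\end{proof}

The rest of the paper compares this result with the earlier formulations. The modules of \cite{DPS22} come with filtrations by height whose sections are direct sums of dual left-cell modules. Ours do too, for every height function. The argument uses traces, as in \cite[Prop.~2.2]{DPS17}.

\begin{cor}\label{height}
Let $\htt$ be a height function, and let $M$ be one of the modules $M_\omega$ above. There is a finite decreasing filtration $(M^k)_{k\in\mathbb Z}$ of $M$ such that $M^k/M^{k+1}$ is the direct sum of the $S(\mu_i)$ over the labels $\mu_i$ of height $k$, and each $M^k\to M^k/M^{k+1}$ is admissible.
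\end{cor}

\begin{proof}
Let $q_\mu:M_\mu\to S(\mu)$ be the map onto the top section; it is admissible. With the admissible filtration of $M$ written as in \eqref{filtration}, lift $q_{\mu_i}$ to $g_i:M_{\mu_i}\to F_i$. Then $M=\sum_i\im g_i$. Put $M^k=\sum_{\htt(\mu_i)\ge k}\im g_i$.

We claim that every $f:M_\mu\to M$ has image in $M^{\htt(\mu)}$. Use induction on the least $i$ with $\im f\subseteq F_i$. If $i>0$, the induced map $M_\mu\to S(\mu_i)$ is nonzero, so $\htt(\mu_i)\ge\htt(\mu)$ by Lemma~\ref{hom}. This map equals $q_{\mu_i}u$ for some $u:M_\mu\to M_{\mu_i}$, and $f-g_iu$ has image in $F_{i-1}$. The claim follows.

Like $M$, the module $\ker q_{\mu_i}$ is a sum of images of the $M_\mu$, as $\mu$ runs over its labels. These labels have height greater than $\htt(\mu_i)$. By the claim, $g_i(\ker q_{\mu_i})\subseteq M^{\htt(\mu_i)+1}$. So the $g_i$ induce surjections
\[
\bigoplus_{\htt(\mu_i)=k}S(\mu_i)\longrightarrow M^k/M^{k+1}.
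\]
The sources are $\sZ$-free, and the ranks on each side add up, over all $k$, to the rank of $M$. Hence these maps are isomorphisms. Finally, the admissible map $\bigoplus_{\htt(\mu_i)=k}q_{\mu_i}$ factors through $M^k\to M^k/M^{k+1}$, so the latter is admissible.
\end{proof}

\begin{rems}\label{final}
(a) Theorem 3.3.1 of \cite{DPS22} is phrased in terms of the modules built in Construction 2.4.12 there, which satisfy an $\Ext^1$-vanishing condition in an exact category. Proposition~\ref{criterion} applies to those modules too, with the preorder $\preceq$. Indeed, let $N$ be the sum of their duals, and let $(M^k)$ be the height filtration of one of these duals. The vanishing condition splits the pull-back of $M/M^{k+1}\to M/M^k$ along any map $N\to M/M^k$. Such a map therefore lifts, one step at a time, to $M$. In particular, maps $N\to M^k/M^{k+1}$ lift to $M^k$, which gives condition (2).

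We do not assert that our modules satisfy that vanishing condition, or that the two constructions give Morita equivalent algebras. Neither statement is part of the conjecture.

(b) As explained in \cite[Rems.~3.3.4]{DPS22}, the 1998 conjecture differs from Conjecture~\ref{conjecture} in two main ways: it specifies the preorder $\le_{LR}^{\op}$, and its base ring is $\mathbb Z[t^2,t^{-2}]$. Theorem~\ref{main} covers the preorder. For the ring, note that the automorphism of $\sH$ sending $t$ to $-t$ and fixing each $T_w$ sends $c_w$ to $(-1)^{L(w)}c_w$, by the uniqueness of $c_w$. So the elements $t_wc_w$ form a basis of the Hecke algebra over $\mathbb Z[t^2,t^{-2}]$. With this basis in place of $\{c_w\}$, and $\mathbb Q(t^2)$ in place of $\mathbb Q(t)$, all the proofs above hold over the smaller ring without change.
\end{rems}

\end{document}
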